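\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Nodal configurations of monochromatic random waves]{Nodal configurations of monochromatic random waves and their probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every configuration of closed hypersurfaces in $\R^n$, however knotted, linked and nested, occurs with positive probability in the zero set of a monochromatic random wave. We also estimate probabilities. Every nesting tree with $N$ vertices has probability at least $\exp(-CN^{n-1}\log N)$. The exponent $n-1$ is sharp, and the bound is false without the logarithm. In dimension three, genus $g$ has probability at least $\exp(-Cg^{2/3}\log g)$.
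\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and write $E_1(\R^n)$ for the space of real solutions on $\R^n$ of
\[\Delta f+f=0,\]
with the topology of locally uniform convergence. Let $V(f)=f^{-1}(0)$. A zero is \emph{regular} if $\nabla f$ does not vanish there. Suppose that $c$ is a compact component of $V(f)$ and that the zeros on and inside $c$ are regular. As in \cite{SW,CS}, let $t(c)$ be the diffeomorphism type of $c$, and let $e(c)$ be its nesting tree. This is the adjacency graph of the nodal domains inside $c$, rooted at the domain bordering $c$.

Both invariants are determined by the \emph{configuration} $s(c)$, the ambient isotopy class of the union of $c$ with all the components that it encloses. It belongs to the countable set $\mathcal S$ of isotopy classes of closed hypersurfaces in which one component encloses the others. Our first result is that all configurations occur. The second realizes every tree at a linear scale and with polynomial stability. Throughout, $B_R$ is the ball of radius $R$ about $0$, and constants depend only on $n$ unless indicated otherwise.

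\begin{theorem}\label{T:conf}
Let $\Sigma$ be a closed smooth hypersurface, not necessarily connected, in an open ball $B\subset\R^n$. There are $f\in E_1(\R^n)$ and a diffeomorphism $\Phi$ of $\R^n$, isotopic to the identity, such that $V(f)\cap\Phi(\overline B)=\Phi(\Sigma)$ and all these zeros are regular.
\end{theorem}

\begin{theorem}\label{T:tree}
Let $T$ be a rooted tree with $N\ge2$ vertices. There is $f\in E_1(\R^n)$ with $|f|\le1$ such that every smooth function within $N^{-C}$ of $f$ in $C^3(B_{CN})$ has a zero set component $c\subset B_{CN}$ with $e(c)=T$.
\end{theorem}

We apply these results to random waves. Sarnak and Wigman \cite{SW} proved that, for monochromatic random waves on a compact manifold, the empirical distributions of $t(c)$ and $e(c)$ converge at high frequency to probability measures $\mu_{\mathcal C}$ and $\mu_X$ depending only on $n$. These are images of a probability measure $\mu_{\mathcal S}$ on $\mathcal S$ (see Section \ref{S:gauss}). Canzani and Sarnak \cite[Theorem 3]{CS} proved that $\mu_{\mathcal C}$ and $\mu_X$ have full support, and asked for lower bounds on their atoms \cite[Remark 1]{CS}. Our main theorem is the following.

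\begin{theorem}\label{T:main}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] $\mu_{\mathcal S}(s)>0$ for every $s\in\mathcal S$.
\item[(ii)] Every rooted tree $T$ with $N\ge2$ vertices satisfies
\[\mu_X(T)\ge\exp(-CN^{n-1}\log N).\]
\item[(iii)] If $T_N$ is the path with $N$ vertices, rooted at an end, then
\[N^{1-n}\log\mu_X(T_N)\longrightarrow-\infty\qquad(N\to\infty).\]
\item[(iv)] If $n=3$, the surface $\Sigma_g$ of genus $g\ge2$ satisfies
\[\mu_{\mathcal C}(\Sigma_g)\ge\exp(-Cg^{2/3}\log g).\]
\end{enumerate}
\end{theorem}

In particular $\min_{|T|=N}\mu_X(T)=\exp(-N^{n-1+o(1)})$, and no bound $\mu_X(T)\ge\exp(-C|T|^{n-1})$ holds. Part (iii) follows from an estimate for the probability that the monochromatic Gaussian field $F$ on $\R^n$ omits a local pattern.

\begin{theorem}\label{T:hole}
For every nonempty open set $\mathcal O\subset E_1(\R^n)$,
\[R^{1-n}\log\PP\big(F(x+\cdot)\notin\mathcal O\text{ for all }x\in B_R\big)\longrightarrow-\infty\qquad(R\to\infty).\]
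\end{theorem}

\begin{remark}
In \cite{CS} the topology and the tree are prescribed by separate constructions. Unlinked families of hypersurfaces are realized by Enciso and Peralta-Salas \cite{EP}. Theorem \ref{T:conf} prescribes topology, nesting and linking together, with no additional components in between. The closest quantitative result that we know is due to de Courcy-Ireland and Eswarathasan \cite{DE}, who give numerical lower bounds for the trees with one and two vertices when $n=2$.
\end{remark}

\begin{remark}
Bounds of the form $\exp(-cR^{n-1})$ for the absence of nodal components or of critical points come from Gaussian concentration \cite{NS,Pr,He}. For the probability $p_R$ that $F$ has no critical point in $B_R$, Hegde \cite{He} proves $cR^{n-1}\le-\log p_R\le CR^{n-1}\log R$ and asks, in the plane, whether logarithmic corrections occur. Theorem \ref{T:hole} shows that there is an unbounded correction in every dimension.
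\end{remark}

\begin{remark}
We do not know whether $\log N$ in (ii) can be replaced by a more slowly growing function. We prove no upper bound matching (iv), and no rate for general configurations.
\end{remark}

The paper is organized as follows. Section \ref{S:gauss} reduces the lower bounds to deterministic constructions by the barrier method of Nazarov and Sodin \cite{NS}. All our constructions perturb an eigenfunction whose nodal domains form a chess board, an idea taken from \cite{SW,CS}. Section \ref{S:conf} proves Theorem \ref{T:conf}: a first perturbation produces $\Sigma$ together with many unwanted spheres, and a second one absorbs the spheres. This uses an ineffective approximation theorem from \cite{CS}. In Section \ref{S:tree} we replace it by an explicit sum of beams arranged along the contour of the tree, and prove Theorem \ref{T:tree}. Section \ref{S:genus} treats the genus. Section \ref{S:hole} proves Theorem \ref{T:hole} by showing that conditioning on an event of probability $\exp(-CR^{n-1})$ always leaves a Gaussian summand.

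\section{The Gaussian field}\label{S:gauss}

Let $\sigma$ be the uniform probability measure on $S^{n-1}$ and $\{Y^\ell_m\}$ a real orthonormal basis of spherical harmonics, $\ell$ being the degree. The monochromatic field is
\[F=\sum_{\ell,m}b_{\ell m}\phi_{\ell m},\qquad \phi_{\ell m}(x)=i^{-\ell}\int e^{ix\cdot\xi}\,Y^\ell_m(\xi)\,d\sigma(\xi),\]
with independent standard Gaussians $b_{\ell m}$. It is stationary with spectral measure $\sigma$, and almost surely all its zeros are regular. The $\phi_{\ell m}$ span a dense subspace of $E_1(\R^n)$, and so do the real plane waves \cite[Proposition 6]{CS}. Hence $F$ lies in any nonempty open subset of $E_1(\R^n)$ with positive probability.

The barycenters of the compact components of $V(F)$ form a stationary point process. Its intensity is the Nazarov--Sodin constant $\beta\in(0,\infty)$ \cite{NS2}. Define $\beta\mu_{\mathcal S}(s)$ to be the intensity of the components with configuration $s$. Then $\mu_{\mathcal S}$ is a probability measure, and for $\mathcal E\subset\mathcal S$,
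\[\beta\mu_{\mathcal S}(\mathcal E)=\lim_{R\to\infty}|B_R|^{-1}\,\E\,\#\{c\subset B_R: s(c)\in\mathcal E\}.\]
The same limits define $\mu_{\mathcal C}$ and $\mu_X$ in \cite{SW}, so these are the images of $\mu_{\mathcal S}$ under $t$ and $e$. Packing disjoint balls gives
\begin{equation}\label{E:pack}
\mu_{\mathcal S}(\mathcal E)\ge C^{-1}R^{-n}\,\PP\big(\text{some component }c\subset B_R\text{ has }s(c)\in\mathcal E\big).
\end{equation}
The next lemma is a count of degrees of freedom; compare \cite{He}.

\begin{lemma}\label{L:ball}
Let $A\ge1$ and $R\ge2$, and let $f\in E_1(\R^n)$ satisfy $|f(x)|\le R^A(1+|x|)^2$. With probability at least $\exp(-C_AR^{n-1}\log R)$, a positive multiple of $F$ is within $R^{-A}$ of $f$ in $C^3(B_R)$.
\end{lemma}

\begin{proof}
The Fourier transform of $f$ is a distribution on $S^{n-1}$. Pairing it with a smooth compactly supported extension of $Y^\ell_m$ shows that $f=\sum a_{\ell m}\phi_{\ell m}$ with $|a_{\ell m}|\le CR^A(1+\ell)^C$. Clearly $\|\phi_{\ell m}\|_{C^3(\R^n)}\le C$. Since $Y^\ell_m$ is orthogonal to polynomials of degree less than $\ell$, Taylor's formula gives
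\[\|\phi_{\ell m}\|_{C^3(B_R)}\le CR^{\ell-3}/(\ell-3)!\le C2^{-\ell}\qquad(\ell\ge10R).\]
Put $L=C_1R$, with $C_1$ large in terms of $A$, and $\lambda=CR^A(1+L)^C$. Then $\|\lambda F-f\|_{C^3(B_R)}\le R^{-A}$ as soon as
\[|\lambda b_{\ell m}-a_{\ell m}|\le R^{-A}L^{-n}\quad(\ell\le L),\qquad |b_{\ell m}|\le\ell\quad(\ell>L).\]
These conditions are independent. There are $O(L^{n-1})$ of the first kind, each of probability at least $R^{-C_A}$. Those of the second kind all hold with probability at least $1/2$.
\end{proof}

\section{Isotopy type of the zero set}\label{S:conf}

In this section we prove Theorem \ref{T:conf}. Let $u_0=\prod_{i=1}^n\sin(\pi x_i)$. A \emph{cube} is a closed unit cube with vertices in $\Z^n$, and its sign is that of $u_0$. The singular zeros of $u_0$ form the union $K$ of the faces of codimension two.

\subsection{Perturbations of the chess board}
The function $u_0$ solves the system
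\begin{equation}\label{E:sing}
\sin(\pi x_i)\,\partial_ih=\pi\cos(\pi x_i)\,h,\qquad i=1,\dots,n.
\end{equation}
Hence any smooth $h$ satisfies \eqref{E:sing} at every singular zero of $h+tu_0$, for every $t$. Call $h$ \emph{transversal} on a set if $h$ and the functions $\sin(\pi x_i)\partial_ih$ have no common zero there.

Enlarge each negative cube by the $2n$ pyramids over its facets whose apexes are the centers of the adjacent cubes. The enlarged cubes tile $\R^n$. Let $D$ be a finite union of them. On $\partial D$ we have $u_0\ge0$, with equality only on $K$.

\begin{lemma}\label{L:stable}
Let $h_s$, $0\le s\le1$, be a smooth family of functions, transversal on $K\cap D$ and positive on $K\cap\partial D$. For small $\ep>0$, the zeros of $u_0+\ep h_s$ in $D$ are regular, and the sets $V(u_0+\ep h_s)\cap D$ are related by an ambient isotopy supported in the interior of $D$.
\end{lemma}

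\begin{proof}
A limit of singular zeros as $\ep\to0$ is a point of $K\cap D$ at which some $h_s$ satisfies \eqref{E:sing}. An index with $x_i\in\Z$ gives $h_s=0$, and then \eqref{E:sing} contradicts transversality. Also $u_0+\ep h_s>0$ on $\partial D$ for small $\ep$. The isotopy extension theorem completes the proof.
\end{proof}

\subsection{Construction of a model}
By the Jordan--Brouwer theorem, $\Sigma$ is the regular zero set of a smooth function $h^0$ equal to $1$ outside a compact subset of $B$. Dilate $B$, $\Sigma$ and $h^0$ by a large factor. For $z\in\Z^n$ put $a_z=-1$ if $h^0(w)<0$ for some $w\in2\Z^n$ with $|w-z|_\infty\le1$, and put $a_z=1$ otherwise. Fix $\Lambda>n2^n$ and let
\[\vartheta(t)=(1+e^{\Lambda\cot\pi t})^{-1},\qquad\text{so that}\qquad \vartheta'=\frac{\pi\Lambda\,\vartheta(1-\vartheta)}{\sin^2\pi t},\quad\vartheta(1-t)=1-\vartheta(t).\]
This function increases from $0$ to $1$ on $[0,1]$ and is flat at both ends. On $z+[0,1]^n$ define $h$ to be affine in each variable $\vartheta(x_i-z_i)$, with the values $a$ at the vertices. Then $h$ is smooth on $\R^n$.

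Call a cube \emph{mixed} if $a$ takes both values on it. On any other cube $h\equiv\pm1$.

\begin{lemma}\label{L:model}
The function $h$ is transversal everywhere, and \eqref{E:sing} fails at every point of every mixed cube. Moreover $V(h)$ is isotopic to $\Sigma$ within $B$.
\end{lemma}

\begin{proof}
Along an edge of a cube, passing from an odd coordinate to an even one shrinks the set of admissible $w$, and so does not decrease $a$. Integer translations and reflections preserve \eqref{E:sing}. Thus we may take a mixed cube to be $[0,1]^n$, with $a$ nondecreasing in each coordinate, $a_{(0,\dots,0)}=-1$ and $a_{(1,\dots,1)}=1$.

Now $h(x)$ is the mean of $a$ for the product of Bernoulli measures with parameters $\vartheta_i=\vartheta(x_i)$, and the increments of $a$ along edges are $0$ or $2$. The Poincar\'e inequality for product measures gives
\[1-h^2\le2\sum_i\vartheta_i(1-\vartheta_i)\frac{\partial h}{\partial\vartheta_i}\le\frac2{\pi\Lambda}\sum_i\sin(\pi x_i)\,\partial_ih.\]
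This proves transversality. If \eqref{E:sing} holds, then $1-h^2\le2n/\Lambda<2^{1-n}$, and $h\cos(\pi x_i)\ge0$ for all $i$. If $h>0$, all $x_i\le1/2$, so the vertex $0$ has weight at least $2^{-n}$ and $h\le1-2^{1-n}$. This is a contradiction, and the case $h<0$ is symmetric.

At distance more than $3\sqrt n$ from $\Sigma$, the functions $h$ and $h^0$ have the same sign. If $x$ is closer to $\Sigma$ and the dilation is large, some $\partial_ih^0$ has constant sign, say positive, within $10\sqrt n$ of $x$. Then $a_{z+e_i}\ge a_z$ on the cube of $x$: if $w$ is admissible for $z+e_i$, then $w$ or $w-2e_i$ is admissible for $z$. Hence $\partial_ih(x)\ge0$. It follows that $(1-s)h+sh^0$ has only regular zeros for $0<s\le1$. For $s=0$ this follows from transversality.
\end{proof}

Consider $h+tu_0$ for $0\le t\le1/\ep$. By Lemma \ref{L:model} its zeros in the mixed cubes are regular, and it never vanishes on the boundary of an unmixed cube. Thus $V(u_0+\ep h)$ consists of an isotopic copy of $\Sigma$, together with the convex sphere $\{|u_0|=\ep\}$ in each unmixed cube inside which $hu_0<0$. Call these cubes \emph{bubbles}.

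\subsection{Removing the extra components}
Say that two cubes of the same sign are \emph{neighbors} if they share a face of codimension two. Any two cubes of the same sign are connected by a chain of neighbors. Follow such a chain from a bubble to a cube on which $h$ has the opposite constant value. The first cube which is not a bubble is mixed. We can therefore list finitely many bubbles $Q_1,Q_2,\dots$, including all that meet $\overline B$, so that each $Q_k$ has a neighbor $Q_k'$ which is mixed or occurs earlier. Take $D$ to contain a large neighborhood of $\overline B$ and of these cubes.

We treat the $Q_k$ in order. By symmetry suppose that $Q_k$ is negative, so $h\equiv1$ on it. Let $p$ be the center of the face $e=Q_k\cap Q_k'$. Let $\psi\ge0$ be a smooth radial bump of radius $1/10$ about $p$, with a nondegenerate maximum $\psi(p)=1$ and no other critical point where $\psi>0$. Replace the current $h$ by $h_s=h-2s\psi$, and let $s$ go from $0$ to $1$. The supports used at different steps are disjoint, and the earlier ones do not meet $Q_k$.

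For small $\ep$, singular zeros of $u_0+\ep h_s$ in the support of $\psi$ are close to $e$. The Hessian of $u_0$ normal to $e$ is nondegenerate, and the normal derivatives of $u_0$ and $h_s$ vanish on $e$. So these zeros lie on $e$, where $h_s=1-2s\psi$. The only one is $p$, at $s=1/2$, and it is a nondegenerate critical point of index one. At that moment the function is negative on the open segments from $p$ to the centers of $Q_k$ and $Q_k'$.

Thus this step attaches a single $1$-handle to the negative set, between the ball in $Q_k$ and a different component. The ball and the handle form a finger, which an ambient isotopy retracts. The new zero set is therefore isotopic to the old one with the sphere in $Q_k$ deleted. The function $h_1$ is still transversal on $K$, because the zeros of $1-2\psi$ on $e$ are regular.

Write $\tilde h$ for the final function. For all small $\ep$, an isotopy supported in $D$ carries $V(u_0+\ep\tilde h)\cap D$ to the union of $\Sigma$ and some spheres disjoint from $\overline B$.

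\subsection{Proofs of Theorem \ref{T:conf} and Theorem \ref{T:main}(i)}
We use \cite[Theorem 7]{CS}: on a compact set of measure zero with connected complement, a smooth function and its gradient can be uniformly approximated by an element of $E_1(\R^n)$ and its gradient. After scaling, this gives an entire solution of $\Delta g+n\pi^2g=0$ with $(g,\nabla g)$ as close as we like to $(\tilde h,\nabla\tilde h)$ on $K\cap D$. Then Lemma \ref{L:stable} applies to $(1-s)\tilde h+sg$. For small $\ep$, the function $f(x)=(u_0+\ep g)(x/(\pi\sqrt n))$ proves Theorem \ref{T:conf}.

All waves near $f$ have an isotopic zero set in $\Phi(\overline B)$. So \eqref{E:pack} gives Theorem \ref{T:main}(i).\qed

\section{Nesting of nodal domains at a linear scale}\label{S:tree}

We draw the tree on a planar chess board and rotate it about an axis.

\subsection{Local structure of the zero set}\label{S:local}
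Write points of $\R^n$ as $(x,w)\in\R\times\R^{n-1}$, and put $\rho=|w|$, $\nu=(n-2)/2$ and $\varphi=\nu\pi/2$. When $n=2$ we look only at $w>0$. Let $\mathcal J(r)=\sqrt{2\pi}\,r^{1/2-\nu}J_{\nu-1/2}(r)$. Then $\mathcal J(|w|)$ is a bounded solution of the Helmholtz equation in $\R^{n-1}$, and Hankel's asymptotics read
\begin{equation}\label{E:hankel}
r^\nu\mathcal J(r)=2\re\big[e^{i(r-\varphi)}(1+\alpha(r))\big],\qquad \alpha^{(k)}(r)=O_k(r^{-1-k}).
\end{equation}
Our chess board is
\[u=\cos(x/2)\,\mathcal J(b\rho)\in E_1(\R^n),\qquad b=\sqrt3/2,\]
on the region $A_R=\{|x|\le R,\ R/2\le\rho\le2R\}$, with $R$ large. Its nodal domains, the \emph{cells}, are rotated rectangles. Their corners sweep out the \emph{singular spheres}.

Let $f=u+v$, where $\tilde v=(b\rho)^\nu v$ has a small norm $\eta$ in $C^3(A_R)$. In each half-plane bounded by the axis, $(b\rho)^\nu u$ has bounded derivatives and uniformly nondegenerate saddles at the corners. Adding $\tilde v$ moves these by $O(\eta)$. The Morse lemma with parameters gives coordinates $(s_1,s_2,\omega)$ near each singular sphere $Z$, with $\omega\in Z$, in which
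\begin{equation}\label{E:morse}
(b\rho)^\nu f=s_1s_2+\kappa(\omega),\qquad\|\kappa-\tilde v\|_{C^1(Z)}\le C\eta^2.
\end{equation}
Away from the singular spheres, $V(f)$ is a small graph over $V(u)$. So the cells persist, and two cells of equal sign meeting along $Z$ are joined exactly over the part of $Z$ where $\kappa$ has their sign.

\subsection{Encoding the tree}
In the plane with coordinates $z=(x,y)$ put
\[\pi X=by+x/2,\qquad\pi Y=by-x/2,\qquad U=X-Y/2,\qquad V=Y-X/2.\]
If $bR-\varphi\in2\pi\Z$ and $\rho=R+y$, then $(b\rho)^\nu u=\cos\pi X+\cos\pi Y+O(1/R)$, also after differentiation. We identify the cells with the points $(X,Y)\in\Z^2$ with $X+Y$ even; the sign of a cell is $(-1)^X$. The points with $X+Y$ odd are the \emph{nodes}. They lie within $O(1/R)$ of the singular spheres. A node is \emph{vertical} if it joins the cells $(X,Y\pm1)$, which happens when $(-1)^X\kappa>0$. It is \emph{horizontal} if it joins $(X\pm1,Y)$, which happens when $(-1)^X\kappa<0$.

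Attach a new root above the root of $T$, and call the result $T^+$. From now on $N$ is the number of vertices of $T^+$. Let $v_1,\dots,v_{2N-1}$ be its depth-first walk, which starts and ends at the root. Let $D_k$ be the depth of $v_k$, the root having depth $1$, and put $D_0=D_{2N}=0$. Fix a large odd constant $s$, and set $M_0=400Ns$ and $M=M_0+\frac12$. All congruences below are modulo $2$. For $1\le k\le2N$ define
\[\sigma_k=D_k-D_{k-1},\qquad Y_k=M-\tfrac12(D_{k-1}+D_k)\in\Z,\]
choose $X_k\in\{sk,sk+1\}$ with $X_k\equiv Y_k$, and put $X_k'=X_k+s-1$.

Suppose that a vertex $v$ of depth $m$ is first visited at time $k$ and last visited at time $l-1$. Then $Y_k=Y_l=M_0+1-m$, and we associate to $v$ two \emph{bars},
\[I_v=[X_k,X_l]\times\{Y_k\},\qquad I_v'=[X_k',X_l']\times\{-Y_k\}.\]
Let $\mathcal R=[2s,2Ns]\times[-M_0,M_0]$.

\begin{lemma}\label{L:comb}
Suppose that the nodes of $\mathcal R$ lying on bars are horizontal and that all other nodes of $\mathcal R$ are vertical. Then $V(f)$ has a component $c$ with $e(c)=T$.
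\end{lemma}

\begin{proof}
The cells on each bar are joined together. In the column $X=i$, the cells not on bars form one vertical chain. It is attached to the lowest upper bar crossing the column exactly when that bar has a cell in the column. Since $D_k\equiv k$, the upper attachments are these: chain $i$ is attached to $I_{v_k}$ when $i\equiv k+1$ and $X_k\le i\le X_{k+1}$. The same holds below with $X_k'$. For $i\equiv k+1$, the two conditions say
\[sk<i\le s(k+1)\qquad\text{and}\qquad s(k+1)\le i<s(k+2),\]
respectively. Each column of $\mathcal R$ satisfies $i\equiv k+1$ and $sk<i<s(k+2)$ for exactly one $k\in[1,2N-1]$. Its chain is attached to $I_{v_k}$ or $I'_{v_k}$ and to no other bar, and the chain $i=s(k+1)$ is attached to both. So the cells of $\mathcal R$ fall into exactly one class for each $v\in T^+$.

The class of the new root contains all cells on $\partial\mathcal R$, joined in a closed circuit. Hence the other classes are entire bounded nodal domains, and they border only classes on our list. The bar of a child runs next to that of its parent, so the two classes are adjacent. There are no further adjacencies, since a closed hypersurface separates $\R^n$ and so cannot be an edge of a cycle. Take for $c$ the component between the new root and the old one.
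\end{proof}

\subsection{Construction of the perturbation}
Put $\phi(\omega)=(\pi^2-3\omega^2/4)^{1/2}-\pi$. Since $\pi^2\Delta=\partial_X^2+\partial_X\partial_Y+\partial_Y^2$ in the plane, the functions $e^{i(\omega U+(\pi+\phi(\omega))Y)}$ are plane waves of unit frequency. For $|\omega|\le1/10$ we have $|\phi'|\le1/20$ and $\phi''\le-1/5$, while $\phi(0)=\phi'(0)=0$.

Fix an even Schwartz function $p\ge0$ of integral $1$ with $\hat p$ supported in $[-\frac1{10},\frac1{10}]$. For a function $q$ on this interval define
\[P_q(U,Y)=\frac1{2\pi}\int q(\omega)\hat p(\omega)e^{i(\omega U+\phi(\omega)Y)}d\omega,\qquad S_q(U,Y)=\int_{-\infty}^UP_q(t,Y)\,dt.\]
We omit $q$ when $q=1$. Thus $S$ is the evolution of a smoothed step.

\begin{lemma}\label{L:beam}
Let $\|q\|_{C^4}\le1$.
\begin{enumerate}
\item[(a)] If $|U|\ge|Y|/10$, then $|P_q|\le C(1+|U|)^{-4}$ and $|S-\one_{U>0}|\le C(1+|U|)^{-3}$.
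\item[(b)] $|S_q|\le C$ everywhere.
\item[(c)] $|S(U,Y)-S(U,0)|\le|Y|/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the derivative of the phase has modulus at least $|U|/2$, and we integrate by parts four times. For the rest, write
\[S_q=\frac{q(0)}2+\frac1{2\pi i}\,\mathrm{p.v.}\!\int q(\omega)\hat p(\omega)e^{i(\omega U+\phi(\omega)Y)}\frac{d\omega}\omega.\]
Then (c) follows from $|\phi(\omega)|\le|\omega|/20$. For (b), on $|\omega|\le\min(\frac1{10},|Y|^{-1/2})$ we can replace $q\hat pe^{i\phi Y}$ by $q(0)$ with a bounded error, which leaves a sine integral. On the remaining two intervals the amplitude has supremum and total variation $O(|Y|^{1/2})$. Van der Corput's second derivative estimate gains a factor $|Y|^{-1/2}$.
\end{proof}

For a compactly supported \emph{profile} $\zeta$ of bounded variation, define the beam
\[W[\zeta,Y_0]=e^{i\pi Y}\int\zeta(t)P(U-t,Y-Y_0)\,dt.\]
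It is a superposition of the plane waves above. Let $W^*$ denote the same function with $X$ and $Y$ interchanged. For a bar $I$ at height $Y_0$, let $W_I$ be the beam based at $Y_0$ whose profile is the indicator function of $U(I)$. With $\tau(t)=(3M/2-|t|)_+$, set
\[G=\tfrac43W^*[\tau,0]+\tfrac23W[\tau,0]+\sum_{v\in T^+}(W_{I_v}+W_{I_v'}).\]

\begin{lemma}\label{L:signs}
There are absolute constants $s$ and $c_0>0$ such that $\gamma=(-1)^X\re G$ is at most $-c_0$ at the nodes of $\mathcal R$ on bars, and at least $c_0$ at the other nodes of $\mathcal R$.
\end{lemma}

\begin{proof}
Put $S_k=S(U-X_k+Y_k/2,\,Y-Y_k)$ and $S_k'=S(U-X_k'-Y_k/2,\,Y+Y_k)$. At a node $e^{i\pi Y}=-(-1)^X$, so
\[\gamma=\gamma_0-\sum_{k=1}^{2N}\sigma_k\re(S_k+S_k'),\]
where $\gamma_0$ comes from the first two beams. We have $|\hat\tau(\omega)|\le4\omega^{-2}$ and $|\hat pe^{i\phi Y}-1|\le C\min(1,(1+|Y|)\omega^2)$. Hence
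\begin{equation}\label{E:tent}
\gamma_0=\tfrac43\tau(V)-\tfrac23\tau(U)+O(\sqrt M)=M-\tfrac43|V|+\tfrac23|U|+O(\sqrt M).
\end{equation}
On $\mathcal R$ we have $0\le X\le M/200$. For $|Y|\le M/2$, where there are no bars, Lemma \ref{L:beam}(b) gives $\gamma\ge M/4-O(\sqrt M+N)\ge1$ if $s$ is large.

Now let $Y\ge M/2$; the case $Y\le-M/2$ is the same with the two sums interchanged. Both $U$ and $V$ are at distance at least $M/5$ from the corners of $\tau$. Also $P(\cdot,Y)$ has integral $1$ and first moment $0$. By Lemma \ref{L:beam}(a), the error in \eqref{E:tent} improves to $O(M^{-2})$. The main term equals $M-Y$. By the same lemma the $S_k'$ are all within $O(M^{-3})$ of a common value. Since $\sum\sigma_k=0$,
\[\gamma=M-Y-\sum_l\sigma_l\re S_l+O(M^{-2}).\]

Choose $k$ with $X_k$ nearest to $X$, and put $d=Y-Y_k\in\Z$. For $l\ne k$,
\[|X-X_l|\ge s|l-k|/3,\qquad|Y-Y_l|\le|d|+|l-k|.\]
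If $|X-X_l|\ge|Y-Y_l|$, Lemma \ref{L:beam}(a) gives $S_l=\one_{X>X_l}+O((s|l-k|)^{-3})$. This condition fails for at most $8|d|/s$ indices $l\neq k$, and for those we use (b). Since $\sum_{l\ne k}\sigma_l\one_{X>X_l}=D_{k-1}$, we obtain
\begin{equation}\label{E:gamma}
\gamma=-d-\sigma_k\big(\re S_k-\tfrac12\big)+O\big((1+|d|)/s\big).
\end{equation}
On the other hand, the node lies on a bar exactly when
\begin{equation}\label{E:target}
M-Y-\sum_l\sigma_l\one_{X>X_l}=-d-\sigma_k\big(\one_{X>X_k}-\tfrac12\big)
\end{equation}
is negative. If $d\ne0$, part (c) gives $|\re S_k-\frac12|\le\frac12+|d|/10$. So \eqref{E:gamma} and \eqref{E:target} both have the sign of $-d$, and $|\gamma|\ge1/4$ for large $s$. If $d=0$, then $|X-X_k|\ge1$ by parity, and $S_k-\frac12=\int_0^{X-X_k}p$. Again the signs agree, and $|\gamma|\ge\frac12\int_0^1p>0$ for large $s$.
\end{proof}

\subsection{Proofs of Theorem \ref{T:tree} and Theorem \ref{T:main}(ii)}
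Write $G(z)=\int e^{i\xi\cdot z}dm(\xi)$. The measure $m$ lives on two arcs of the unit circle on which $\xi_2\ge1/2$. The profiles in $G$ have $L^1$ norms summing to $O(M^2)$ and total variations summing to $O(M)$. In particular $\|m\|\le CM^2$. Put $G_q(z)=\int q(\xi)e^{i\xi\cdot z}dm(\xi)$. An integration by parts and Lemma \ref{L:beam}(b) give
\begin{equation}\label{E:Gq}
|G_q|\le CM\|q\|_{C^4},\qquad\text{and hence}\qquad|\nabla G|\le CM.
\end{equation}
Choose $R\in[C_1M,2C_1M]$ with $bR-\varphi\in2\pi\Z$, where $C_1$ is a large constant, and define
\[h(x,w)=\re\int e^{i\xi_1x}\,e^{-i(\xi_2R-\varphi)}(\xi_2/b)^\nu\,\mathcal J(\xi_2|w|)\,dm(\xi).\]
Then $h\in E_1(\R^n)$ and $\|h\|_{C^3(\R^n)}\le CM^2$. By \eqref{E:hankel}, for $\rho=R+y$ and $|z|\le10M$,
\[(b\rho)^\nu h=\re\big[G(z)+G_q(z)+e^{2i\varphi}G_{1+\bar q}(z^*)\big],\qquad q(\xi)=\alpha(\xi_2\rho),\quad z^*=(x,-2R-y).\]
The second term is $O(M/R)$ by \eqref{E:Gq}. At $z^*$ both $X$ and $Y$ equal $-2bR/\pi+O(M)$, while $U$ and $V$ equal $-bR/\pi+O(M)$. So Lemma \ref{L:beam}(a) applies to every beam, and the third term is $O(M^2R^{-4})$. Moving from a node to its singular sphere changes $G$ by $O(M/R)$. Thus, for large $C_1$, the conclusion of Lemma \ref{L:signs} holds for $(b\rho)^\nu h$ on the singular spheres, with $c_0/2$ in place of $c_0$.

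Let $f=u+\ep h$ with $\ep=R^{-2n-10}$. For any smooth function within $\ep^2$ of $f$ in $C^3(A_R)$, formula \eqref{E:morse} holds with $\eta\le C\ep R^{\nu+2}$. Since $\eta^2$ and $R^\nu\ep^2$ are much smaller than $\ep$, each $\kappa$ has the sign required in Lemma \ref{L:comb}. As $R\le CN$, dividing $f$ by a constant proves Theorem \ref{T:tree}. Lemma \ref{L:ball} and \eqref{E:pack} then give Theorem \ref{T:main}(ii).\qed

\section{Genus of the zero set components}\label{S:genus}

In this section we prove Theorem \ref{T:main}(iv). We keep the chess board $u$ of Section \ref{S:local}, with $n=3$. Points are now written $p=(x,y,z)$, so that $\rho^2=y^2+z^2$. The cells are solid tori, and $\cos x=-1$ on the singular circles. Call a point of a singular circle a \emph{site} if also $\cos y=-1$.

Let $R=C_2g^{1/3}$ with $C_2$ large. Within distance $R/5$ of $(0,0,R)$ the sites are $1$-separated, and every ball of radius $10$ contains one. Choose a site $p_*=(\pi,\pi,z_*)$ with $|z_*-R|\le5$. Let $p_0=(x_0,y_0,z_0)$ be uniformly distributed in the ball of radius $1/10$ about $p_*$. The squared distances from $p_0$ to two given sites of this region differ by less than $R^{-7}$ with probability $O(R^{-7})$, and there are $O(R^6)$ pairs. So we can fix $p_0$ and $r\le R/10$ such that $Q=|p-p_0|^2-r^2$ is negative at exactly $g-1$ sites, and $|Q|\ge R^{-7}/2$ at all sites. Call these $g-1$ sites \emph{open}.

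With $\delta=R^{-20}$, put
\begin{align*}
q&=2x\sin x+y\sin y-\big((y-y_0)^2+(z-z_0)^2-r^2\big)\cos x-(x-x_0)^2\cos y,\\
h&=\cos y-\cos x+\delta q.
\end{align*}
Direct differentiation shows that $h\in E_1(\R^3)$. On the singular circles in $A_R$,
\[h=2\cos^2(y/2)+\delta Q+O\big(\delta R^2|\cos(y/2)|\big)\ge\cos^2(y/2)+\delta Q-C\delta^2R^4.\]
Thus $h\ge\delta/2$ there, except within $CR\sqrt\delta$ of sites lying within $R/5$ of $(0,0,R)$. On a short arc of fixed length about such a site, the second derivative $h''$ with respect to arc length is comparable to $1$. The minimum of $h$ on the arc is $\delta Q(\text{site})+O(\delta^2R^4)$. Hence, on the circles, $\{h<0\}$ consists of one short arc about each open site, and $|h|+|h'|\ge C^{-1}R^{-27}$.

Put $\ep=R^{-40}$, and consider any smooth function within $\ep^2$ of $u+\ep h$ in $C^3(A_R)$. By \eqref{E:morse}, $\kappa$ has simple zeros and is negative on exactly one arc for each open site. The negative set is therefore obtained from the disjoint negative solid tori by attaching $g-1$ one-handles.

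These handles lie in a single nodal domain. Indeed, index the singular circles by $(x_i,\rho_j)$. The squared distance from $p_0$ to the nearest site on such a circle is $(x_i-x_0)^2+d_j^2$, where $d_j$ is within $1/5$ of $|\rho_j-\rho(p_*)|$. Consecutive $\rho_j$ are more than $3$ apart, so both terms increase as the indices move away from those of $p_*$. The circles carrying open sites thus form a connected subset of $\Z^2$, and adjacent circles touch a common negative cell.

This domain is a handlebody of Euler characteristic $-(g-1)$, so its boundary has genus $g$. Lemma \ref{L:ball} and \eqref{E:pack} give $\mu_{\mathcal C}(\Sigma_g)\ge\exp(-CR^2\log R)$, as required.\qed

\section{Omitted patterns and long nests}\label{S:hole}

We prove Theorem \ref{T:hole} by contradiction. Put $d=n-1$, and suppose that the event in its statement has probability at least $\exp(-C_0R^d)$ along a sequence $R\to\infty$. Constants may now depend on $C_0$. We use Gordin's martingale approximation, in the spirit of the central limit theorem for Fourier transforms of Peligrad and Wu \cite{PW}. The filtration comes from a stationary random order on $\Z^d$, a device from entropy theory (see \cite{DOWZ}).

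\subsection{Construction of a limit field}
Write $x=(x',x_n)$ and $\lambda(\omega)=\sqrt{1-|\omega|^2}$ for $\omega\in\R^d$. For a large constant $L$, choose an even smooth $\chi\ge0$, supported in $|\omega|<1/2$, such that $\sum_{k\in\Z^d}(\chi^2\lambda)(\omega+2\pi k/L)$ is a positive constant. On a hemisphere $d\sigma$ is proportional to $d\omega/\lambda$. So, after normalizing $\chi$, the waves
\[\psi_j(x)=\int\chi(\omega)\cos\big(\omega\cdot(x'-Lj)+\lambda(\omega)x_n\big)\,d\omega,\qquad j\in\Z^d,\]
are orthonormal in the Cameron--Martin space of $F$. They decay rapidly in $x'-Lj$, locally uniformly in $x_n$. Hence
\begin{equation}\label{E:split}
F=F'+\sum_j\xi_j\psi_j,
\end{equation}
where the $\xi_j$ are independent standard Gaussians, independent of $F'$. The group $\Z^d$ acts by horizontal translations through $Lj$, shifting the $\xi_j$.

Let $\gamma$ be the standard Gaussian measure and $H$ the relative entropy. For any law of $(\xi,F')$ and finite $\Lambda\subset\Z^d$ put
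\[H(\Lambda)=H\big(\mathrm{law}(\xi_\Lambda,F')\,\big|\,\gamma^\Lambda\otimes\mathrm{law}(F')\big).\]
This quantity is convex and lower semicontinuous in the law. By the chain rule it is superadditive over disjoint sets, and it is at most the relative entropy of the whole law with respect to $\PP$.

\begin{lemma}\label{L:limit}
There is a $\Z^d$-invariant law of $(F,\xi,F')$ satisfying \eqref{E:split} such that, for all $y\in\R^n$ and all lattice cubes $\Lambda$,
\[F(y+\cdot)\notin\mathcal O\ \text{a.s.},\qquad\E F(y)^2\le C,\qquad\E\xi_0^2\le C,\qquad H(\Lambda)\le C|\Lambda|.\]
\end{lemma}

\begin{proof}
Condition $\PP$ on the event in Theorem \ref{T:hole}. The resulting law has relative entropy at most $C_0R^d$. On $L^2$ of any ball of radius $R$, the covariance operator of the Gaussian field has trace $|B_R|$. Its norm is at most $CR$, by the estimate $\int_{B_R}|\widehat{a\,d\sigma}|^2\le CR\|a\|_{L^2(\sigma)}^2$ of \cite{AH}. Apply the entropy inequality to a small multiple of $R^{-1}\int F^2$. It shows that the conditional mean of $\int F^2$ over any such ball is at most $CR^n$.

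Translate the conditioned field by a uniform point of $B_{R/4}$. Now $\E F(y)^2\le C$ for all $y$, and the relative entropy is still at most $C_0R^d$. Translate again by $Lj$, with $j$ uniform in a lattice cube $\Lambda_R$ of side comparable to $R$ such that $L\Lambda_R\subset B_{R/4}$. The translates $\Lambda+j$, $j\in\Lambda_R$, split into at most $|\Lambda|$ families of disjoint cubes. Superadditivity and convexity give, for the new law,
\[H(\Lambda)\le|\Lambda|\,C_0R^d/|\Lambda_R|\le C|\Lambda|.\]
In particular $\E\xi_j^2\le C$ for every $j$. These moment bounds and interior elliptic estimates give tightness, and they control the tails of \eqref{E:split} uniformly. Any weak limit as $R\to\infty$ has the stated properties.
\end{proof}

Until the end of the proof of Theorem \ref{T:hole} we work with this law.

\subsection{A martingale decomposition}
Independently, choose a uniformly random nested sequence of partitions of $\Z^d$ into grids of cubes of side $2^m$, $m\ge0$. Order the $2^d$ children of each cube lexicographically. Almost surely this defines a total order $\prec$ on $\Z^d$, isomorphic to that of $\Z$, and its law is invariant. Let $\mathcal F_j$ be generated by $F'$, the partitions and the $\xi_k$ with $k\preceq j$. Define $\mathcal F_{j-}$ similarly with $k\prec j$. Put
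\[\mathcal G=\bigcap_j\mathcal F_j,\qquad\Pi_j=\E[\,\cdot\,|\mathcal F_j]-\E[\,\cdot\,|\mathcal F_{j-}],\qquad\eta_k=\xi_k-\E[\xi_k|\mathcal G].\]
The order is $\mathcal G$-measurable. Martingale convergence in both directions gives $\eta_k=\sum_j\Pi_j\xi_k$ in $L^2$, and the terms are orthogonal conditionally on $\mathcal G$.

The invariant $\sigma$-algebra $\mathcal I$ is contained in $\mathcal G$, up to null sets. Indeed, $k\le j$ in every coordinate implies $k\preceq j$. Take a bounded function of $F'$, the partitions and finitely many $\xi_k$. Its ergodic averages over cubes far out in the negative orthant are $\mathcal F_j$-measurable, and hence so is its conditional expectation given $\mathcal I$. Such functions are dense in $L^1$.

We also have
\begin{equation}\label{E:nondeg}
\eta_0\ne0\quad\text{almost surely.}
\end{equation}
To see this, apply the chain rule for $H(\Lambda)$ along $\prec$ to the cube $\Lambda$ of side $2^m$ containing $0$. The position of $0$ in $\Lambda$ is uniform. By stationarity, the law of $\xi_0$ given $F'$, the partitions and its predecessors in $\Lambda$ has mean relative entropy at most $C$ with respect to $\gamma$. Let $m\to\infty$. By lower semicontinuity the law of $\xi_0$ given $\mathcal F_{0-}$ is almost surely absolutely continuous, which gives \eqref{E:nondeg}.

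Let $\eta_j^K=\sum_{|k|\le K}\Pi_{j-k}\xi_j$. Given $\mathcal I$, this stationary sequence has the spectral density
\[\varrho_K(\theta)=\E\Big[\big|\textstyle\sum_{|k|\le K}e^{ik\cdot\theta}\,\Pi_0\xi_k\big|^2\,\Big|\,\mathcal I\Big]\]
with respect to normalized Haar measure on $(\R/2\pi\Z)^d$. Since $\eta_0^K\to\eta_0$ in $L^2$, the spectral measures converge in total variation, in mean. So $\varrho_K$ converges in $L^1$ to an $\mathcal I$-measurable density $\varrho$, and $\int\varrho=\E[\eta_0^2|\mathcal I]>0$ almost surely.

\subsection{Proof of Theorem \ref{T:hole}}
We study $G_t=\sum_j\eta_j\psi_j(\cdot+te_n)$ as $t\to\infty$. Let $\ell$ be a finite real linear combination of point evaluations. Write $A(\omega)$ for $\chi(\omega)$ times the value of $\ell$ on $e^{i(\omega\cdot x'+\lambda(\omega)x_n)}$. Then $\ell(G_t)=\sum_jc_j\eta_j$, where
\[c_j=c_j(t)=\re\int A(\omega)\,e^{i(t\lambda(\omega)-L\omega\cdot j)}d\omega.\]
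By Poisson summation, $\sum_jc_je^{ij\cdot\theta}$ is bounded uniformly in $\theta$ and $t$. Hence $\sum c_j^2\le C_\ell$, and by the spectral theorem
\begin{equation}\label{E:approx}
\|\ell(G_t)\|_2\le C_\ell,\qquad\Big\|\ell(G_t)-\sum_jc_j\eta_j^K\Big\|_2\le C_\ell\|\eta_0-\eta_0^K\|_2.
\end{equation}
The Hessian of $\lambda$ is negative definite, so $\max_j|c_j|\to0$ by stationary phase. Moreover, for each $k$ and $\theta$,
\begin{equation}\label{E:weights}
\sum_jc_jc_{j+k}e^{ij\cdot\theta}\longrightarrow r_k\one_{\theta=0},\qquad r_k=\frac12\Big(\frac{2\pi}L\Big)^d\int|A(\omega)|^2\cos(L\omega\cdot k)\,d\omega.
\end{equation}
Indeed, Poisson summation writes the left side as a finite sum of integrals with phases $\pm t(\lambda(\omega)+\lambda(v-\omega))$ and $\pm t(\lambda(\omega)-\lambda(\omega-v))$, where $Lv\in\pm\theta+2\pi\Z^d$. By strict concavity each phase has at most one critical point, except for the second kind with $v=0$. The Riemann--Lebesgue lemma removes all the other terms.

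Now $\sum_jc_j\eta_j^K=\sum_jD_j$, where $D_j=\sum_{|k|\le K}c_{j+k}\Pi_j\xi_{j+k}$ are martingale differences along $\prec$. The bounds on $\sum c_j^2$ and $\max|c_j|$ give Lindeberg's condition, so $\E\max_jD_j^2\to0$. If $(Z_j)$ is the sequence of translates of an integrable random variable, then
\[\sum_jc_{j+k}c_{j+k'}Z_j\longrightarrow r_{k-k'}\,\E[Z_0|\mathcal I]\quad\text{in }L^1.\]
For $Z_0\in L^2$ this follows from \eqref{E:weights} and the spectral theorem. It extends to $L^1$ because the weights are bounded in $\ell^1$. Therefore $\sum_jD_j^2\to\int w\varrho_K$ in $L^1$, where $w(\theta)=\sum_kr_ke^{ik\cdot\theta}$.

A martingale difference array with $\E\max D_j^2\to0$, whose sum of squares tends in probability to a constant $v$, has asymptotically $N(0,v)$ sums \cite[Theorem 3.2]{HH}. Our limit is $\mathcal G$-measurable. We may thus apply this theorem conditionally on $\mathcal G$, along subsequences on which the conditional hypotheses hold almost surely. Letting $K\to\infty$ and using \eqref{E:approx}, we get
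\begin{equation}\label{E:clt}
\E\big[e^{i\ell(G_t)}\,\big|\,\mathcal G\big]\longrightarrow\exp\Big(-\frac12\int w\varrho\Big)\quad\text{in }L^1.
\end{equation}
Here $\int w\varrho$ is a fixed positive multiple of $\int|A(\omega)|^2\varrho(L\omega)\,d\omega$.

The wave $G_t'=F(\cdot+te_n)-G_t$ is $\mathcal G$-measurable. Both $G_t$ and $G_t'$ have uniformly bounded pointwise second moments, so they are tight in $E_1(\R^n)$. Let $(G,G',\varrho)$ be a subsequential limit in law of $(G_t,G_t',\varrho)$. By \eqref{E:clt}, conditionally on $(G',\varrho)$ the wave $G$ is centered, Gaussian and stationary. Its spectral measure is absolutely continuous on $S^{n-1}$. It is nonzero, because $\int\varrho>0$ and $\{\chi>0\}$ meets every class modulo $(2\pi/L)\Z^d$.

Such a Gaussian field has full support in $E_1(\R^n)$. Indeed, a continuous functional of variance zero annihilates the plane waves with frequencies in a set of positive measure. By analyticity it annihilates all plane waves of unit frequency, so it is zero. Consequently $G+G'\in\mathcal O$ with positive probability. But $G_t+G_t'\notin\mathcal O$ almost surely by Lemma \ref{L:limit}, and $\mathcal O$ is open. This is a contradiction.\qed

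\subsection{Proof of Theorem \ref{T:main}(iii)}
We return to the Gaussian law. Let $\mathcal E_N$ be the event that $0$ lies in the innermost domain of a component $c$ with $e(c)=T_N$. Distinct such components have distinct innermost domains, whose volumes are bounded below by the Faber--Krahn inequality. By stationarity, $\mu_X(T_N)\le C\,\PP(\mathcal E_N)$.

Choose $r_0$ at which the radial wave $\phi_{00}$, normalized by $\phi_{00}(0)=1$, is negative. Then
\[\mathcal O=\{f\in E_1(\R^n):f(0)>1,\ f<0\text{ on }\partial B_{r_0}\}\]
is open and nonempty. Let $B'$ be a ball of radius $N/30$ in the shell $N/30\le|x|\le N/10$. By Theorem \ref{T:hole}, it suffices to bound the probability that $\mathcal E_N$ holds and $F(x+\cdot)\in\mathcal O$ for some $x\in B'$.

On this event the nodal domain of $x$ lies within $r_0$ of $x$. For large $N$ its outer boundary does not enclose $0$, whereas that of every domain inside $c$ does. So $x$ is outside $c$, and $F$ has at least $N$ zeros on the segment $[0,x]$. The remainder formula for polynomial interpolation gives
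\[1<F(x)\le\frac{(N/10)^N}{N!}\,\Theta\le3^{-N}\Theta,\qquad\Theta=\sup_{|y|\le N,\ |v|=1}|\partial_v^NF(y)|.\]
The Gaussian process $\partial_v^NF(y)$ has variance at most $1$, and it is $CN$-Lipschitz in $(y,v)$ as a map into $L^2$. Dudley's bound gives $\E\Theta\le C\sqrt{\log N}$. Gaussian concentration then gives $\PP(\Theta>3^N)\le\exp(-9^N/4)$ for large $N$. This completes the proof.\qed

\begin{thebibliography}{DOWZ}

\bibitem[AH]{AH} S. Agmon and L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. 30 (1976).

\bibitem[CS]{CS} Y. Canzani and P. Sarnak, \emph{Topology and nesting of the zero set components of monochromatic random waves}, Comm. Pure Appl. Math. 72 (2019). Numbering follows arXiv:1701.00034.

\bibitem[DE]{DE} M. de Courcy-Ireland and S. Eswarathasan, \emph{Effective bounds for monochromatic connectivity measures in two dimensions}, arXiv:2005.07179.

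\bibitem[DOWZ]{DOWZ} T. Downarowicz, P. Oprocha, M. Wi\c{e}cek and G. Zhang, \emph{Multiorders in amenable group actions}, Groups Geom. Dyn. 18 (2024).

\bibitem[EP]{EP} A. Enciso and D. Peralta-Salas, \emph{Bounded solutions to the Allen--Cahn equation with level sets of any compact topology}, arXiv:1506.00940.

\bibitem[HH]{HH} P. Hall and C. C. Heyde, \emph{Martingale limit theory and its application}, Academic Press, 1980.

\bibitem[He]{He} A. Hegde, \emph{Critical point holes in smooth Gaussian fields}, arXiv:2612.12353.

\bibitem[NS]{NS} F. Nazarov and M. Sodin, \emph{On the number of nodal domains of random spherical harmonics}, Amer. J. Math. 131 (2009).

\bibitem[NS2]{NS2} F. Nazarov and M. Sodin, \emph{Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions}, J. Math. Phys. Anal. Geom. 12 (2016).

\bibitem[PW]{PW} M. Peligrad and W. B. Wu, \emph{Central limit theorem for Fourier transforms of stationary processes}, Ann. Probab. 38 (2010).

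\bibitem[Pr]{Pr} L. Priya, \emph{Concentration for nodal component count of Gaussian Laplace eigenfunctions}, arXiv:2012.10302.

\bibitem[SW]{SW} P. Sarnak and I. Wigman, \emph{Topologies of nodal sets of random band-limited functions}, Comm. Pure Appl. Math. 72 (2019); arXiv:1510.08500.

\end{thebibliography}

\end{document}
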